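# Archdeacon's conjecture on Heffter arrays holds with at most finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Heffter arrays $H(m,n;h,k)$ exist for all but finitely many admissible parameter sets, and can be taken integer whenever parity allows. They can also be taken globally simple. Alternatively, when $(h,k)\ne(3,3)$ and a necessary parity condition holds, they can be given simple compatible orderings. Consequently, for all large $v>2hk$ with $v\equiv1$ modulo $2h$ and $2k$, Euler's formula is the only obstruction to a cyclic orientable biembedding of an $h$-cycle system and a $k$-cycle system of $K_v$.

## 1. Introduction

Call $(m,n,h,k)$ *admissible* if $3\le h\le n$, $3\le k\le m$ and $mh=nk$. Put $N=mh$ and $v=2N+1$. A *line* is a row or a column.

A *Heffter array* $H(m,n;h,k)$ is a partially filled $m\times n$ array of integers with $h$ entries in each row and $k$ in each column. The absolute values of its entries are $1,\dots,N$, and every line sums to $0$ modulo $v$. It is *integer* if every line sums to $0$, which forces $N\equiv0,3\pmod4$.

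An ordering of a line is *simple* if its partial sums are distinct modulo $v$. The array is *globally simple* if the natural ordering of every line is simple. Cyclic orderings of the rows and of the columns define two permutations of the filled cells. They are *compatible* if their product is an $N$-cycle. Comparing signs shows that this forces $N+m+n$ to be odd.

Archdeacon [1] introduced Heffter arrays in order to embed complete graphs. He proved that simple compatible orderings give a $\mathbb Z_v$-invariant orientable embedding of $K_v$ with 2-coloured faces, bounded by $h$-cycles in one colour and $k$-cycles in the other. He conjectured [1, Conjecture 6.3] that Heffter arrays exist for all admissible parameters, and integer ones whenever $N\equiv0,3\pmod 4$. (A third clause, on shiftable arrays, was proved by Morini and Pellegrini; see [14].)

### Previous results

- The conjecture holds for square arrays, by Archdeacon–Dinitz–Donovan–Yazıcı [3], Dinitz–Wanless [9] and Cavenagh–Dinitz–Donovan–Yazıcı [5]. It holds for arrays without empty cells, by Archdeacon–Boothby–Dinitz [2].
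- Morini and Pellegrini proved the integer case when $h,k$ are even and under several other congruence conditions, listed in [14]. Pellegrini and Traetta [14] proved it for odd $k\ge7\gcd(h,k)$ and $h\ne3,5,6,10$. Infinite families, such as those with $(h,k)=(5,3)$, remained open.
- Globally simple integer square arrays are known for most parameters [4, 7, 15]. Few rectangular cases are known, notably the $3\times n$ arrays of Dinitz and Mattern [8].
- Simple compatible orderings are known for special families, mainly of square arrays [6, 7, 8]. See the survey [13].

### New results

**Theorem 1.** There is an absolute constant $N_0$ such that the following holds for all admissible $(m,n,h,k)$ with $N\ge N_0$.

**(a)** There is a globally simple $H(m,n;h,k)$.

**(b)** If $N+m+n$ is odd and $(h,k)\ne(3,3)$, there is an $H(m,n;h,k)$ with simple compatible orderings.

In both parts the array can be taken integer if $N\equiv0,3\pmod4$.

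The threshold is independent of $h$ and $k$, so only finitely many cases of the conjecture remain. We do not compute $N_0$.

**Corollary 2.** Let $v=2N+1$ with $N\ge N_0$. Let $h,k\ge3$ be divisors of $N$ with $hk\le N$. Then $K_v$ has an orientable biembedding of an $h$-cycle system and a $k$-cycle system if and only if $N+N/h+N/k$ is odd. In that case there is a $\mathbb Z_v$-invariant one.

*Proof.* The Euler characteristic $v(1-N+N/h+N/k)$ must be even. The converse follows from Theorem 1(b) and Archdeacon's theorem, except when $h=k=3$. In that case $v\equiv7\pmod{12}$, and the result is due to Youngs [17]. ∎

To prove Theorem 1, we divide the filled cells into blocks of bounded size and prescribe the partial sums between blocks. A hypergraph matching theorem fills almost all blocks. We finish with Montgomery's distributive absorption [11], which Müyesser and Pokrovskiy [12] applied to zero-sum problems in groups. Our absorber rests on the matrix
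$$
\begin{pmatrix} c-s& s&-c\\ y+s&y-s&-2y\\ -c-y&-y&c+2y\end{pmatrix}. \tag{1}
$$
Its line sums vanish, and replacing $s$ by $-s$ changes only one member of its multiset of absolute values.

## 2. Conventions and tools

Assume $k\le h$, by transposition. We prove (a) and (b) together. If either fails infinitely often, take a sequence of counterexamples with $N\to\infty$ along which $m$ either tends to infinity or is constant. In the second case the rows are called *long*. All other lines are *short*. Short lines have length $o(N)$, since $k\le\sqrt N$.

We view filled cells as the edges of a bipartite graph on the lines. A *flow* is an edge labelling with sum zero at every vertex. A cycle, labelled alternately $\pm1$, is a flow. We write $[N]=\{1,\dots,N\}$.

In a hypergraph with nonnegative edge weights, the *load* of a vertex or of a pair of vertices is the total weight of the edges containing it.

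**Theorem A** (Kahn's form of the Frankl–Rödl–Pippenger theorem [10]). For all $r$ and $\gamma>0$ there is $\delta>0$ with the following property. Suppose that all edges have size between $2$ and $r$, all vertex loads are at most $1$, and all pair loads are at most $\delta$. Then there is a matching of size at least $1-\gamma$ times the total weight.

**Theorem B** (Montgomery [11]). For all large $r$ there is a bipartite graph of maximum degree at most $100$, with classes $I$ and $V_1\sqcup V_2$, where $|I|=3r$ and $|V_1|=|V_2|=2r$, such that $I$ has a perfect matching to $V_1\cup V'$ for every $r$-subset $V'$ of $V_2$.

We also use three standard facts.

- A connected vertex-transitive graph of degree $r$ is $r$-edge-connected (Mader).
- A 4-edge-connected graph has two edge-disjoint spanning trees, even after any two edges are deleted (by the Nash-Williams–Tutte theorem).
- The edges of a connected graph with an even number of edges can be partitioned into adjacent pairs (Kotzig).

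## 3. The filled cells and their ordering

### 3.1 Blocks

A *band* is a square $0/1$ matrix whose ones form cyclically consecutive diagonals.

**Lemma 3.** If $d\le c<2d$, there is a connected $c\times c$ $0/1$ matrix $M$ with line sums $d$, and a partition of its indices into intervals, with the following properties.

- The intervals have size at most $500$, and all but the first have even size.
- Each resulting submatrix is zero, all-ones or a band. The first diagonal one is nonzero.
- If there is more than one interval, every nonzero submatrix has line sums at least $5$.

*Proof.* If $c\le500$, take a single band. Otherwise put $e=c-d<c/2$ and write $c=g+20t$ as follows. If $e\le60$, take $80\le g<100$ and put $s=0$. If $e>60$, take $40\le g<60$ and put $s=\lfloor e/20\rfloor$. Then $t>20$ and $s<t$.

Interval $0$ has size $g$, and intervals $1,\dots,t$ have size $20$. Submatrix $(0,0)$ is a band with $e-20s$ zeros per line. Submatrices $(0,a)$ and $(a,0)$ are zero for $1\le a\le s$ and all-ones for $a>s$.

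The lines in interval $a\geq1$ still need $r_a$ zeros, where $r_a=e-g$ for $a\le s$ and $r_a=e$ otherwise. If $e=0$, fill everything. Otherwise $\sum r_j\ge(t-3)e$. The real matrix $(r_ar_b/\sum r_j)$ has line sums $r_a$ and entries at most $e/(t-3)\le15$. By integrality of network flows, some integer matrix $(z_{ab})$ with entries in $[0,15]$ has the same line sums. Let submatrix $(a,b)$ be a band with $z_{ab}$ zeros per line. The result is connected because $s<t$. ∎

Put $d=\gcd(h,k)$, $h=dh'$ and $k=dk'$. Then $m=ck'$ and $n=ch'$ for an integer $c\ge d$. Write $c=c_1+(q-1)d$ with $d\le c_1<2d$.

Our pattern of filled cells is the direct sum of $q$ *components*. The first is obtained from the matrix $M$ of order $c_1$ by taking $k'$ copies of each row and $h'$ copies of each column. The others are full $k\times h$ rectangles, obtained in the same way from the matrix $(1)$ by taking $k$ and $h$ copies.

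Divide the copy indices into *batches*. For rows, use one batch if there are fewer than $16$ copies. Otherwise use a first batch of size in $[8,16)$ and further batches of size $8$. For columns do the same with $\ell=6^{8000}$ in place of $8$.

An interval and a batch determine a *group* of lines. Row groups have at most $7500$ lines. Arrange each group consecutively, with the copies of each original line together and in the original order.

A *block* is a nonempty intersection of a row group and a column group. It arises from a band or all-ones matrix $D$ by taking $a$ copies of each row and $b$ copies of each column. Blocks have at most $K$ cells, where $K$ is an absolute constant.

The first batches form the *core* of a component. Outside the core, pair off consecutive copies of each line within each batch as *twins*. Let $B_i$ be the *corner block* of component $i$, given by the first intervals and first batches.

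**Lemma 4.**

1. Every block is 3-connected.
2. If $k\ge4$, every block is 4-edge-connected. If $k=3<h$, no cut of at most three edges separates two rows of a block.
3. In every block other than $B_1$, every cell lies in a $K_{3,3}$.
4. A line meeting several blocks has at least five cells in each.

*Proof.* Part 4 follows from the construction. The other parts then follow for complete bipartite blocks.

Otherwise $D$ is a band with $\delta\ge2$ diagonals. If $\delta\ge3$, it contains a spanning prism or Möbius ladder, so it is 3-connected. If $\delta=2$, then $d=2$, $D$ is a hexagon and $a,b\ge2$. A hexagon with every vertex doubled is 3-connected.

If $k\ge4$, then $\delta\ge4$ or $a,b\ge2$. So we may start from $D$ or its doubling, a vertex-transitive graph of degree at least four. Adding copies of vertices preserves both connectivity properties. If $k=3<h$, the block is the union of $b\ge2$ edge-disjoint copies of a cubic band on the same rows. This proves parts 1 and 2.

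Part 3 is clear if $\delta\ge5$ or $\max(a,b)\ge3$. In the remaining case the block is the whole first component. ∎

### 3.2 Links and orderings

For part (a), keep this pattern and its natural orderings. A *segment* is a nonempty intersection of a line with a block.

For part (b) we have $h\ge4$, and we must connect the components. In local coordinates, give $B_i$ the *in-pair* $\{(1,1),(1,2)\}$ if $i>1$, and the *out-pair* $\{(2,1),(2,3)\}$ if $i<q$. In each pair, call the cell in column 1 *special*. If $B_1$ is not complete bipartite, its out-pair and special cell are chosen in the next proof.

For $i<q$, *link* $i$ exchanges the rows of the out-pair of $B_i$ and the in-pair of $B_{i+1}$, leaving their columns unchanged. Line lengths are preserved, and no position is filled twice.

Moved cells still belong to their original block. Each pair is now a separate segment, and a block containing a pair is called *split*. In each line we list the segments in their natural order, except that a pair comes first.

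**Lemma 5.** In case (b), the cells within the segments can be ordered so that the resulting orderings are compatible. Row segments outside the core columns keep their natural order, up to interchanging twins.

*Proof.* Compatibility means that the orderings define an embedding of the bipartite graph with one face [1]. We use Xuong's method [16]. A *couple* will mean two cells in a common segment. We find a spanning tree whose complement is partitioned into couples.

*Corner blocks.* We find a spanning tree on the original lines of $B_i$ that avoids its pairs. The cells outside the tree and the pairs will consist of couples and a set $R_i$. The set $R_i$ will be connected or empty, and will remain so when any special cells are added.

- If $B_i$ is complete bipartite, the tree consists of row 3, the cells $(1,3)$ and $(2,2)$, and the cells $(j,4)$ for $j\ge4$. Couple $(1,j)$ with $(2,j)$ for $j\ge4$. Any of $\{(1,1),(1,2)\}$ and $\{(2,1),(2,3)\}$ not used as a pair is also a couple. Then $R_i$ consists of the cells below row 3 and outside column 4.
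- Otherwise, if $k\ge4$, take any two cells of a row as the pair, with either one special. Use one of two edge-disjoint spanning trees avoiding them.
- Otherwise $B_1$ consists of $b\ge2$ copies of a cubic band. In the first copy, take two cells of a row as the pair, with either one special, and take another cell in the column of the special cell. These three edges form a path, so they do not disconnect a 3-connected cubic graph. Take a spanning tree of the first copy avoiding them. Attach every other column by its cell on the third diagonal. The first two diagonals of the second copy form a cycle through all rows, so $R_1$ is as required.

*The rest of the core.* If there are other core blocks, they are 4-edge-connected. Fix two edge-disjoint spanning trees in each. Repeatedly take an unreached core group that shares a block with a reached group, and attach each of its lines by one edge of the first tree of that block. All groups attached in this way have even size. So in each non-corner core block the non-tree cells are connected and even in number. Partition them into couples.

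*Outside the core.* Attach each two twins to a common core line. Couple the non-tree cells in non-core columns using twin columns. Couple the remaining non-tree cells in non-core rows using twin rows.

*Links.* Treat the links $i=1,\dots,q-1$ in turn. Make one of the two pairs a couple. From the other pair, add the non-special cell to the tree, and add the special cell to the set $R_j$ of its block. Choose between the two options so that $|R_i|$ is even. We now have a spanning tree. Since $N-(m+n-1)$ is even, $|R_q|$ is even too. Partition each $R_i$ into couples.

Order each segment so that its couples are consecutive, using the natural order for row segments outside the core columns. The tree alone has one face. Insert the couples $\{e,f\}$ one at a time. Inserting $e$ splits the face into two, one on each side of $e$. The position of $f$ at its end away from $e$ lies in one of these faces. At their common end, insert $f$ immediately before or after $e$, in the other face. This restores a single face, and at most interchanges $e$ and $f$ in their segment. ∎

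From now on, the vertices of a block are its segments. This changes only the split blocks.

**Lemma 6.** Every block $B\ne B_1$ has the following properties.

1. It has a cell $e_B$ that is neither first nor last in its segment in any line with several segments. If $B$ is split, $e_B$ lies below row 2.
2. $B-e_B$ is 2-connected. The only 2-edge-cuts of $B$ are its two-cell segments.
3. $B$ contains a 4-cycle and a 6-cycle.
4. $B$ has a flow $\varphi$ whose values are sixth roots of unity. If $B$ lies outside the core columns, no proper nonempty initial part of a row segment has $\varphi$-sum zero.

*Proof.* For part 1, Lemma 4(4) shows that in an unsplit block each direction excludes at most $2/5$ of the cells. In a split block, consider the cells below row 2. Rows exclude at most $2/5$ of them. Columns exclude at most $1/3$, since they exclude none unless $a\ge8$.

Parts 2 and 3 follow from Lemma 4 for unsplit blocks. A $3\times4$ block with two pairs is a wheel with four spokes and with every rim edge subdivided. The spokes are row 3. Both parts hold for this graph and any spoke, and also when row 2 is not split. Each further column or row adds a vertex with at least three existing neighbours, which preserves them.

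For part 4, note that for every $\delta\ge2$ there is a cyclic list of $\delta$ sixth roots of unity with sum zero and no proper zero-sum interval. For $\delta=2$ take $(1,-1)$. Otherwise follow the boundary of a strip of $\delta-2$ unit triangles. In a non-complete block, assign this list to the diagonals of the band.

In a complete bipartite block take $\varphi_{ij}=\alpha_i\beta_j$, where $\alpha$ and $\beta$ are zero-sum lists of sixth roots of unity. If the block is split, let $\beta$ begin with $1,-1,-1$. Outside the core columns, let the first half of $\beta$ be $1$ and the second half $-1$. There, in both constructions, twin columns receive equal values, so interchanging twins has no effect. ∎

## 4. Prescribed sums and marks

Choose constants
$$0<\varepsilon\ll\sigma\ll\rho\ll1/K.$$
Implicit constants may depend on $K$, and on $m$ if the rows are long. The constant $\rho$ is chosen after these.

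### 4.1 A pseudorandom colouring

A *point* is either a *value*, meaning an integer in $[0,3N]$, or a pair $(L,z)$ with $L$ a line and $z\in\mathbb Z_v$.

Independently give each value the colour $X,Y,Z$ with probabilities $p=1-\rho-\sigma$, $\rho$, $\sigma$. Give each point on a long row the colour $X,Y,Z,A$ with probabilities $\frac12,\frac16,\frac16,\frac16$. Points on short lines are uncoloured. There are $O(N)$ coloured points.

**Lemma 7.** For any fixed $C_0$, some colouring has the following property. Take at most $C_0$ different functions of an integer $s$, each of the form $|as+b|$ or $(L,as+b)$, where $L$ is long and $a,b$ are integers with $1\le|a|\le C_0$. Take an interval of at least $N^{1/3}$ integers on which they define points. Then the proportion of $s$ for which they have any prescribed colours is the product of the corresponding probabilities plus $o(1)$, uniformly.

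*Proof.* By subdivision and translation, it suffices to consider intervals $[1,t]$ with $N^{1/3}\le t\le3N^{1/3}$. There are $N^{O(1)}$ cases. Two of the functions agree for only $O(1)$ values of $s$, so the expectation is as stated. Each point affects $O(1)$ values of $s$. By the bounded differences inequality, a deviation of $N^{-1/10}$ in the proportion has probability $\exp(-\Omega(N^{2/15}))$. Take a union bound. ∎

Fix such a colouring, with $C_0$ large in terms of $K$. We also write $X,Y,Z$ for the colour classes within $[N]$.

### 4.2 Anchors

For each group choose numbers $\alpha_L\in\{1,-1,2\}$, one for each of its lines, with sum zero. Make the same choices in all components after the first.

Call a positive integer $y$ *allowed* for the group if its lines are short, or if every $(L,4\alpha_Ly)$ has colour $A$. Suppose the group meets $t$ blocks. Let $y_0=0$, and let $y_1<\dots<y_{t-1}$ be the first allowed integers. Write the sequence
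$$y_0,y_2,y_4,\dots,y_3,y_1,y_0$$
as $w_0,\dots,w_t$. Prescribe the partial sum of $L$ after its $j$-th block, counted before linking, to be $4\alpha_Lw_j$.

For long rows, $t\le N/\ell$. By Lemma 7, the allowed integers have gaps $O(N^{1/3})$ and density at least $6^{-7500}-o(1)$. So in every case the prescribed partial sums lie in $[-N/2,N/2]$, and consecutive ones differ by $O(N^{1/3})$.

Let $r_i$ be the remainder of $i$ modulo $\lfloor\sqrt N\rfloor$. Prescribe both pairs of link $i$ to have sum
$$\lambda_i=\begin{cases}2+4r_i&\text{if } i\text{ is even},\\ 2+12r_i&\text{if } i\text{ is odd}.\end{cases}$$
Since the two pairs have equal sums, exchanging them does not affect the other prescriptions.

The points $(L,z)$ with $z$ a prescribed partial sum of $L$ are the *anchors*. On each line they are distinct, apart from the common initial and final $0$. Every segment now has an even prescribed sum of size $O(\sqrt N)$. In each block, the row segment sums total zero, and so do the column segment sums.

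If $N\equiv1,2\pmod4$, add $v$ to the prescribed sum of one row and one column of $B_1$. This changes nothing modulo $v$.

A *filling* of a block is an integer labelling with the prescribed segment sums. By solving along a spanning tree, every block other than $B_1$ has a filling $x^0$ with even entries of size $O(\sqrt N)$.

The signed sum of a filling across a cut is determined by the prescribed sums on one side. Call it the *net sum* of the cut. Our choice of the $\lambda_i$ gives the following property.

**(S)** Each integer occurs in only $O(\sqrt N)$ blocks as the net sum of a cut separating a pair from the rest of its original row.

Indeed, such a net sum is $\pm\lambda_{i-1}$, $\pm\lambda_i$ or $\pm\lambda_{i-1}\pm\lambda_i$, plus one of $O(1)$ numbers. It therefore determines $r_i$ up to $O(1)$ choices.

### 4.3 Marks

A filling is *proper* if no proper nonempty interval of a segment sums to $0$ modulo $v$. In particular, its entries are nonzero. The *marks* of a filling are:

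- the absolute values of its entries;
- the points $(L,z)$, where $L$ has several segments and $z$ is a partial sum of $L$ strictly inside a segment of the block.

The anchors and the filling determine these partial sums.

**To prove Theorem 1, it suffices to fill all blocks properly so that all marks are distinct, no mark is an anchor, and all values are at most $N$.**

A filling of $B$ has *root* $u$ if its entry at $e_B$ is fixed to be $u$. The 2-connectivity of $B-e_B$ gives two cycles whose only common edge is $e_B$. Adding about $u/2$ times each to $x^0$ gives a filling with root $u$ whose other entries have size at most $u/2+O(\sqrt N)$.

Call $u\in[N]$ *good* for $B$ if no two entries have identically equal absolute values on the fillings with root $u$.

**Lemma 8.** Let $B\ne B_1$.

1. As functions on all fillings of $B$, the marks are nonconstant and pairwise different. The proper interval sums are nonconstant.
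2. On the fillings with root $u\in[N]$, all marks other than the root are nonconstant, and no proper interval sum is identically $0$ modulo $v$.
3. Each $u\in[N]$ is good for all but $O(\sqrt N)$ blocks. Each $u\ge N^{2/3}$ is good for all of them.

*Proof.* In a 2-connected graph, any two edges at a vertex lie on a cycle. So in $B$ the sum over any proper nonempty subset of a segment is nonconstant. If two entries agree identically up to sign, they form a cut with net sum zero. This is impossible, since two-cell segments have sum $2$ modulo $4$. This proves part 1.

Apply the same argument to $B-e_B$. With the root fixed, a proper interval sum can be constant only if the interval or its complement is $\{e_B\}$. By the choice of $e_B$, this sum is $\pm u$ and does not define a partial-sum mark. This proves part 2.

Suppose the entries at $f$ and $g$ agree identically up to sign when the root is $u$. Then $\{f,g\}$ is a cut of $B-e_B$. As before it is not a cut of $B$, so $\{e_B,f,g\}$ is a cut with net sum $\pm u$. In particular $u=O(\sqrt N)$.

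By Lemma 4(2), a 3-edge-cut of the block before splitting requires $k=3$. Then all column sums vanish, and either all rows lie on one side, or $h=3$ and all row sums vanish. Its net sum is therefore zero. So our cut separates a pair from the rest of its original row, and (S) applies. ∎

A *regular family* is a list of fillings that depend affinely on $t\in\mathbb Z^r$ and satisfy these conditions:

- the length of the list, $r$ and the integer coefficients of $t$ are bounded in terms of $K$;
- at $t=0$, all entries other than roots have size at most $0.9N$;
- all marks other than roots are nonconstant;
- no proper interval sum is identically $0$ modulo $v$.

**Lemma 9.** There is $\gamma=\gamma(K,\rho)>0$ with the following property. Forbid a set of points that contains at most $\gamma N$ points of colour $Y$ and $o(N)$ points on each short line. Then every regular family has a member consisting of proper fillings such that:

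- every mark other than a root is unforbidden, and has colour $Y$ if it is coloured;
- marks that are different functions of $t$ are different points;
- every entry is within $N/100$ of its value at $t=0$.

The same holds for colour $Z$, with $\gamma=\gamma(K,\sigma)$.

*Proof.* Consider the linear parts of the entries, partial sums and interval sums, together with their pairwise sums and differences. Choose a bounded integer vector $t_0$ on which none of the nonzero ones vanishes. Put $t=st_0$ with $|s|\le\eta N$, where $\eta=\eta(K)>0$ is small.

By Lemma 7, at least $\rho^{C_0}\eta N$ choices of $s$ give the required colours. Each relevant forbidden point, unwanted coincidence or vanishing interval sum excludes $O(1)$ of them. The proof for $Z$ is the same. ∎

Whenever we use this lemma, we forbid all anchors and all marks chosen earlier. Only $O(1)$ anchors on long rows have a colour other than $A$. On a short line, the number of forbidden points will always be at most a constant times its length.

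## 5. The absorber

Set aside $S=\lfloor\varepsilon N\rfloor$ *spare* blocks, other than $B_1$ and $B_2$. Let $J$ be their total number of cells. Call $Z'\subseteq Z$ *balanced* if it has $J$ elements, exactly $2S$ of which are odd.

**Proposition 10.** There are a set $\mathcal A$ of $O(\sigma N)$ non-spare blocks containing $B_1$, a set $Y_0\subseteq Y$, and a set $\Sigma$ of points on lines, such that the following holds after some link sums between blocks of $\mathcal A$ are changed.

For every balanced $Z'$, the blocks of $\mathcal A$ have proper fillings whose marks are distinct and are not anchors, and whose values are exactly $Y_0\cup(Z\setminus Z')$.

Their partial-sum marks and the changed anchors lie in $\Sigma$, and the anchors on each line remain distinct. On long rows, all points of $\Sigma$ have colour $Y$. On each short line, the number of points of $\Sigma$ is at most a constant times its length.

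*Proof.* **Releasing a block.** To *release* a split block, forget its link sums and regard it again as its original 3-connected graph. For each of its links, count the partial sums just after the two pairs as extra marks of this block. Once the block is filled, its pair determines the new link sum, and these extra marks become anchors.

**Switchers.** Let $B\neq B_1$, released if it is split. Choose a $K_{3,3}$ in $B$, displayed as a matrix with $e_B$ at the top left. If $B$ is split, take its row 1 as the second row of this matrix, and choose the second column so that the first two cells in that row lie in one segment.

Consider the fillings $x$ whose top left $2\times2$ corner has the form in (1). Adding a multiple of the corner 4-cycle gives a filling $x'$ with $s$ replaced by $-s$. Both have the same link sums. Put $a=c-s$ and $z=c+s$. The fillings $x$ and $x'$ have the same values, except that $x$ uses $|a|$ and $x'$ uses $|z|$. We call $(x,x')$ a *switcher* between $a$ and $z$.

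Every integer pair $a\equiv z\pmod2$ occurs, with entries of size at most $\max(|a|,|z|)+O(\sqrt N)$. To see this, take $y=0$ and add a suitable flow on the $K_{3,3}$ to $x^0$. The switchers are parametrised by $a$, $z$ and further free integers, which we call *internal*.

*Claim.* In each of $x$ and $x'$, the proper interval sums are nonconstant and the entries are pairwise different up to sign. No mark other than $|a|$ and $|z|$ is a function of $a$ alone or of $z$ alone.

To prove this, let $\mathcal V$ be the space of real flows on $B$, and $\mathcal V_0$ the subspace supported on the $K_{3,3}$. The directions of our family span the hyperplane $\mathcal H$ given by $x_{21}-x_{22}=2x_{12}$, and $\mathcal V=\mathcal H+\mathcal V_0$.

Let $P$ and $P'$ be sums over proper nonempty subsets of the edges at a vertex, possibly different vertices. On $\mathcal V_0$, each is zero or is one of the nine entries up to sign. On $\mathcal H\cap\mathcal V_0$, these entries are the forms in (1), which are nonzero and pairwise different up to sign. Hence an identity $P=0$ or $P=\pm P'$ on $\mathcal H$ also holds on $\mathcal V_0$, and so on $\mathcal V$.

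No entry of (1) is a multiple of $z$, and only the first is a multiple of $a$. So if $P$ is a multiple of $a$ or $z$ on $\mathcal H$, then $P=0$ or $P=\pm x_{e_B}$ on $\mathcal V$. By 3-connectivity, $P\ne0$, distinct entries differ up to sign, and $P=\pm x_{e_B}$ only if the subset or its complement is $\{e_B\}$. The choice of $e_B$ now gives the claim for $x$. The involution $x\leftrightarrow x'$ gives it for $x'$.

**Gadgets.** Let $u_1,\dots,u_D\in[N]$ be distinct and of equal parity, with $D\le100$. We construct a bounded set of blocks with $D$ states. In state $i$ its values will be $Q\cup\{u_i\}$, where $Q$ does not depend on $i$.

Choose a block $B$ for which every $u_i$ is good, and do not release it. Choose fillings $f_i^0$ with root $u_i$, all congruent modulo $2$, whose other entries have size at most $N/2+O(\sqrt N)$. The two-cycle construction gives these if the coefficient of the first cycle is always even. Let $f_i$ range over $f_i^0$ plus twice the integer flows of $B-e_B$, independently for each $i$.

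For each cell $g\ne e_B$, introduce a free integer $z_g\equiv f_1^0(g)\pmod2$. For each $(g,i)$, use a new block as a switcher between $f_i(g)$ and $z_g$.

In state $i$, fill $B$ with $f_i$. Let switcher $(g,i)$ use $|z_g|$, and let switcher $(g,j)$ use $|f_j(g)|$ for $j\ne i$. Apart from $u_i$, the values used are the same in every state.

These fillings form a regular family, with a base point at which all non-root entries have size at most $N/2+O(\sqrt N)$. In each state the marks are pairwise different functions. For the marks of the $f_i$ and the values $|z_g|$, this follows from Lemma 8, goodness and independence. By the claim, every other mark of switcher $(g,i)$ depends either on its own internal parameters or on both $f_i(g)$ and $z_g$. It therefore differs from every mark outside that switcher. Within a switcher, the claim applies directly. Lemma 9 thus realises the gadget with $Q\subseteq Y$.

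**Assembly.** For $\pi\in\{0,1\}$, let $Z_\pi$ be the elements of $Z$ of parity $\pi$. Let $j_\pi$ be the number of these in a balanced set, and put $r=|Z_\pi|-j_\pi$. By Lemma 7, $|Z_\pi|=(\sigma/2+o(1))N\le2r$.

Take the graph of Theorem B. Identify $Z_\pi$ with a subset of $V_2$ and delete the rest of $V_2$. Identify $V_1$ with $2r$ elements of $Y$ of parity $\pi$, and forbid these values. Having done this for both parities, build one gadget for each vertex of each set $I$, taking its neighbours as the $u_i$.

Also release $B_1$ and fill it in colour $Y$ by Lemma 9. Its marks are nonconstant and different because it is 3-connected. If $v$ was added to a row and a column, route it in nearly equal parts along three edge-disjoint paths between them. This gives a base filling with entries of size at most $2N/3+O(\sqrt N)$.

We have used $O(\sigma N)$ of the at least $N/K$ blocks. We may therefore choose them to be non-spare, with the indices of released corner blocks differing by at least three, and with the neighbours $B_{i\pm1}$ of each released $B_i$ unused and non-spare.

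Finally, fill these neighbours in colour $Y$. Each has one changed link sum $\lambda$, with $|\lambda|\le1.4N$. For a base filling, put about $\lambda/2$ in each cell of the pair and about $-\lambda/2$ in two other cells of its original row. Put the negatives of these entries in row 3, and correct by $O(\sqrt N)$. The proof of Lemma 8(1) still applies, because distinct anchors give nonzero sums on two-cell segments.

Only $O(\sigma N)$ points of colour $Y$ are ever forbidden, so all these uses of Lemma 9 are valid. Let $\mathcal A$ be the set of blocks used. Let $Y_0$ consist of both sets $V_1$ and all non-root values chosen. Let $\Sigma$ consist of the partial-sum marks of all states, including the extra marks. For balanced $Z'$, the matchings of Theorem B select the required states. ∎

## 6. Filling almost all blocks

Call a block *main* if it is neither spare nor in $\mathcal A$. By Proposition 10, the number of cells in main blocks is
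$$N-J-(|Y_0|+|Z|-J)=|X|+|Y\setminus Y_0|. \tag{2}$$

**Proposition 11.** All but $o(N)$ main blocks have proper fillings with values in $X\cup(Y\setminus Y_0)$, whose marks are distinct and avoid the anchors and $\Sigma$. Their marks on long rows have colour $X$.

We need random flows whose entries are almost uniform on $[-N,N]$. They come from Archimedes' theorem that a coordinate of a uniform point on the unit sphere is uniform on $[-1,1]$. We need a perturbed version.

**Lemma 12.** Let $f$ be a probability density on $[0,1]$ that is constant on $[2/3,1]$ and satisfies $|f-1|\le\delta$, with $\delta$ sufficiently small. There is a random real-linear map $\theta:\mathbb C\to\mathbb R$ such that:

1. for each sixth root of unity $\zeta$, the density of $\theta(\zeta)$ is $f(|t|)/2$;
2. for each $\zeta\ne0$, we have $|\theta(\zeta)|\le|\zeta|$, and $\theta(\zeta)$ has density at most $(1+O(\delta))/(2|\zeta|)$.

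*Proof.* Let $\omega=e^{2\pi i/3}$. Identify $\theta=\langle P,\cdot\rangle$ with the point $P$, and also with the zero-sum triple $(\theta(1),\theta(\omega),\theta(\omega^2))$. The *profile* of a signed measure on triples is the average of its images under the three absolute coordinates.

Project the uniform measure on the sphere to a measure $\nu_0$ on the unit disc. Its profile is $1$, and its density is at least $1/(2\pi)$. The hexagon of triples with all coordinates in $[-2/3,2/3]$ lies inside this disc. Let $\nu_1$ be the uniform probability measure on the hexagon, and $f_1$ its profile, which is bounded.

Let $\kappa$ be the value of $f$ on $[2/3,1]$. Then $g_0=f-\kappa-(1-\kappa)f_1$ is $O(\delta)$, is supported on $[0,2/3]$, and has integral zero. With $c=(a+z)/2$ and $s=(z-a)/2$, define
$$\nu_2=\frac92\int_0^{2/3}\!\!\int_0^{2/3}g_0(a)\,\bigl([a,s,-c]-[z,-s,-c]\bigr)\,da\,dz,$$
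where brackets denote unit point masses. This signed measure has profile $g_0$. It is supported on the hexagon and has density $O(\delta)$.

Hence $\kappa\nu_0+(1-\kappa)\nu_1+\nu_2$ lies between $(1-O(\delta))\nu_0$ and $(1+O(\delta))\nu_0$. It is a probability measure with profile $f$. Average it over the rotations through multiples of $\pi/3$. ∎

*Proof of Proposition 11.*

**Step 1: roots.** Assign the elements of $Y\setminus Y_0$ as roots to distinct main blocks, uniformly at random.

Let $F$ and $F'$ be entries or partial sums of a block. If $F\pm F'$ is constant once the root $u$ is fixed, it equals $c+au$, where $c$ is independent of $u$ and $a$ is a bounded integer. Consider the residues $c+au$ with $a\ne0$ arising in rooted blocks. Two given blocks share such a residue with probability $O(1/N)$. Fix an assignment with only $O(N)$ such pairs of blocks. Then:

**(T)** Each residue modulo $v$ arises in this way in only $O(\sqrt N)$ blocks.

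Discard the blocks with root less than $N^{2/3}$. If the rows are long, also discard the $O(1)$ main blocks in core columns. Call the remaining main blocks *active*. For the rest of this proof, roots are not counted as marks.

**Step 2: random fillings.** For a rooted active block, start from the two-cycle filling. Add $\sum_Ct_CC$, summed over the cycles of $B-e_B$, where the $t_C$ are independent uniform integers in $[-\eta N,\eta N]$. Choose $\eta=\eta(K)$ so that all non-root entries have size at most $0.6N$.

Let $g(u)$ be the expected total number of these entries with absolute value $u$. Then $g=O(\rho)$, and $g$ vanishes above $0.6N$. Apply Lemma 12 with $f(t)$ proportional to $p-g(\lceil Nt\rceil)$, so that $\delta=O(\rho)$. Let $\theta_N:\mathbb Z[\omega]\to\mathbb Z$ be the additive map with $1\mapsto\lfloor N\theta(1)\rfloor$ and $\omega\mapsto\lfloor N\theta(\omega)\rfloor$.

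Let $h_0$ be the greatest length of a short line, and put $W=\lceil\sqrt{Nh_0}\rceil$. Then $h_0=o(W)$ and $\sqrt N\le W=o(N)$. For an unrooted active block take
$$x=x^0+\theta_N(\varphi)+\sum_Ct_CC,$$
summed over all its cycles, with independent uniform integers $t_C\in[-W,W]$. In both cases we call the $t_C$ the *noise*.

These distributions have the following properties.

- Each entry or partial sum defining a mark has coefficient $\pm1$ on some noise variable. So it takes any given residue with probability $O(1/W)$.
- A coloured mark equals any given point with probability $O(1/N)$. For unrooted blocks, this uses Lemma 6(4), Lemma 12(2) and the fact that nonzero elements of $\mathbb Z[\omega]$ have modulus at least $1$.
- By Lemma 8, with probability $1-o(1)$ the filling is proper and has distinct marks.
- Translation by an integer flow of size $O(N^{1/3})$, preserving the root if there is one, changes the distribution by $o(1)$ in total variation.

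**Step 3: degrees.** Let $\deg(\mu)$ be the expected number of marks equal to $\mu$, summed over all active blocks. We claim that
$$\sum_{u\ge0}\bigl|\deg(u)-p\,1_{[N]}(u)\bigr|=o(N), \tag{3}$$
$$\deg(L,z)\le 2/5\ \text{ for long }L,\qquad \deg(L,z)=o(1)\ \text{ for short }L. \tag{4}$$

The law of each non-root entry in a rooted block changes by $o(1)$ in total variation under shifts of size $o(N)$. By the definition of $f$, the same holds for $\lfloor N\theta(\zeta)\rfloor$ when $\zeta^6=1$.

An entry of an unrooted block is such a variable plus a bounded rounding error and an independent term of size $O(W)$. Given $\theta$, the rounding error changes its law by $O(1/W)$. So its law is within $o(1)$ of that of $\lfloor N\theta(\zeta)\rfloor$. By (2), the number of these entries is $pN-\sum_u g(u)+o(N)$. This proves (3).

For short lines the degree is $O(h_0/W)=o(1)$. Now consider a partial sum on a long row in an unrooted block. Let $\zeta$ be the corresponding $\varphi$-sum, so $|\zeta|\ge1$. Condition on all the noise except one variable with coefficient $\pm1$.

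To obtain a given residue, $N\theta(\zeta)$ must lie in one of at most $|\zeta|+1+o(1)$ intervals of length $2W+O(1)$. The remaining variable must then take one specified value. The probability is at most
$$(1+O(\rho))\frac{|\zeta|+1}{2N|\zeta|}\le\frac{1+O(\rho)}N.$$
A row has at most $N/3$ cells, and rooted blocks contribute $O(\rho)$ in total. This proves (4).

**Step 4: codegrees.** For points $\mu\ne\mu'$, let $\deg(\mu,\mu')$ be the expected number of active blocks having both as marks. We claim that, uniformly,
$$\deg(\mu,\mu')=o(1). \tag{5}$$
By (4), we may assume both points are coloured. Consider two marks of a block, defined by entries or partial sums $F$ and $F'$.

Suppose their linear parts in the noise are independent. In a rooted block the joint probability is $O(N^{-2})$. In an unrooted block it is $O(W^{-2})$ given $\theta$, and it vanishes unless $\theta$ lies in an event of probability $O(W/N)$. These cases contribute $O(1/W)$ in total.

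Otherwise the linear parts agree up to sign, since each has integer coefficients and one coefficient $\pm1$. Then $F\pm F'$ is constant, and its residue is determined by $\mu,\mu'$ up to $O(1)$ choices. Each such block contributes $O(1/N)$, so it suffices to show that only $o(N)$ blocks qualify.

If the constant depends on the root, use (T). Otherwise the relation holds on all fillings of the block, and there are three cases.

- Two entries must form a two-cell segment. Use (S).
- Suppose one mark is on a long row and the other is the entry at a cell $e$. The block is unsplit, so $B-e$ is 2-connected. Hence $e$ is first or last in that row segment, and the constant is an anchor of that row. Only $O(1)$ blocks qualify.
- Two marks on long rows cannot be so related. If the rows differ, delete one of them and find a cycle changing only the mark on the other. If the rows are the same, $F-F'$ is nonconstant, and a cycle through the first and last cells of the segment changes $F+F'$.

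This proves (5).

**Step 5: restricting to colour $X$.** For a coloured point $\mu$, put $p_\mu=p$ if $\mu$ is a value, and $p_\mu=1/2$ otherwise. Give a filling $x$ the bounded weight
$$w(x)=\prod_{\mu}\frac{1[\mu\text{ has colour }X]}{p_\mu},$$
where the product is over its coloured marks.

For each block choose a bounded integer flow $y$, preserving any root, along which every mark varies. Replace $x$ by $x+sy$ and average over $1\le s\le\lceil N^{1/3}\rceil$. Step 2 and Lemma 7 give
$$\mathbb E\,w(x)=1+o(1). \tag{6}$$

Index the coloured marks of all active blocks by $i$. Let $\mu_i(x)$ be mark $i$, and let $w_i(x)$ be the product defining $w(x)$ with the factor for this mark omitted. Put
$$\Delta(\mu)=\sum_i\mathbb E\bigl[(w_i(x)-1)\,1[\mu_i(x)=\mu]\bigr].$$
At a point of colour $X$, the weighted degree is $(\deg(\mu)+\Delta(\mu))/p_\mu$. We claim that
$$\sum_\mu|\Delta(\mu)|=o(N). \tag{7}$$

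With $x$ and $x'$ independent fillings of the relevant blocks,
$$\sum_\mu\Delta(\mu)^2=\sum_{i,j}\mathbb E\bigl[(w_i(x)-1)(w_j(x')-1)\,1[\mu_i(x)=\mu_j(x')]\bigr].$$
For values, split the event according to whether the two entries are equal or opposite. The overlap has probability $O(N^{-2})$ and is negligible.

In each case, multiply the two flows $y,y'$ by bounded nonzero integers so that the translation $(x,x')\mapsto(x+sy,x'+sy')$ preserves the event. Point probabilities are $O(1/N)$, so for $s\le\lceil N^{1/3}\rceil$ this translation changes the expectation by $o(1/N)$. By Lemma 7, the average of $(w_i-1)(w_j-1)$ over these $s$ is $o(1)$, unless the coloured marks of $x$ and $x'$ have a further coincidence.

A coincidence within $x$ or within $x'$ contributes $o(1/N)$ for each $(i,j)$. Further coincidences between $x$ and $x'$ contribute, in total,
$$O\Bigl(\sum_{\mu\ne\mu'}\deg(\mu,\mu')^2\Bigr)=o(N),$$
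by (5) and the bound $\sum\deg(\mu,\mu')=O(N)$. There are $O(N^2)$ pairs $(i,j)$, so $\sum\Delta(\mu)^2=o(N)$. Cauchy–Schwarz gives (7).

**Step 6: the matching.** Form a hypergraph whose vertices are the active blocks and the points. Consider each proper filling $x$ of an active block $B$ whose values are at most $N$, and whose marks are distinct and avoid the anchors and $\Sigma$. It gives an edge consisting of $B$ and the marks of $x$, with weight $\mathbb P(x)w(x)$. Omit edges of weight zero, and add the weights of equal edges.

By (6), (3) and Step 2, the total weight is the number of active blocks, up to $o(N)$. Here we use that only $O(h_0)$ points are forbidden on each short line, and only $O(1)$ points of colour $X$ on long rows.

Each block has load at most $1+o(1)$. By (3), (4) and (7),
$$\sum_{\text{vertices}}\max(\text{load}-1,0)=o(N).$$
So removing total weight $o(N)$ makes every vertex load at most $1$. All pair loads are $o(1)$, by (5) and Step 2.

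Theorem A gives a matching covering all but $o(N)$ active blocks. The roots of these blocks are distinct elements of $Y\setminus Y_0$, and their other values lie in $X$. ∎

## 7. Proof of Theorem 1

Apply Propositions 10 and 11. Let $U$ be the set of unused values in $X\cup(Y\setminus Y_0)$. By (2), $|U|$ equals the number of cells in unfilled main blocks, and so $|U|=o(N)$.

We now use Lemma 9 repeatedly with colour $Z$, also forbidding $\Sigma$. At most $O(\varepsilon N)$ points of colour $Z$ will be forbidden, so the lemma always applies.

First fill the remaining main blocks, without roots. Then, for each $u\in U$, choose an unused spare block for which $u$ is good, and fill it with root $u$. Lemma 8 makes both steps possible. Every value in
$$T=[N]\setminus(Y_0\cup Z)$$
has now been used exactly once. Let $j=o(N)$ be the number of odd elements of $Z$ used so far.

We claim that $2S-j$ is even. The entries of every block other than $B_1$ total zero. Those of $B_1$ total $0$ or $v$, and this total is congruent to $N(N+1)/2$ modulo $2$. Applying this to the fillings of $\mathcal A$ for any balanced set gives
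$$\sum_{u\in T}u+2S\equiv0\pmod2.$$
Applying it to the blocks filled so far outside $\mathcal A$ gives
$$\sum_{u\in T}u+j\equiv0\pmod2.$$
This proves the claim.

Write $2S-j$ as a sum of at most $S/2$ terms, each equal to $4$ or $6$. There are $S-o(N)$ unused spare blocks. Each has a filling $x^0$ with even entries, and adding a 4-cycle or a 6-cycle makes exactly four or six entries odd. Adding twice an arbitrary integer flow to any of these three fillings gives a regular family with the same parities. We can therefore fill all the remaining spare blocks in colour $Z$, using exactly $2S-j$ odd values.

Let $Z'$ be the set of all values of $Z$ now used. It has $|U|+(J-|U|)=J$ elements, exactly $2S$ of which are odd. So it is balanced. Proposition 10 fills the blocks of $\mathcal A$ with precisely the unused values $Y_0\cup(Z\setminus Z')$.

All blocks now have proper fillings. Their marks are distinct and avoid the anchors, and their values are exactly $1,\dots,N$. So we have a Heffter array in which the chosen orderings are simple. These orderings are the natural ones in case (a), and are compatible in case (b) by Lemma 5. If $N\equiv0,3\pmod4$, every line has integer sum zero.

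This contradicts the choice of the sequence of counterexamples, and proves Theorem 1. ∎
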